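\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\RR}{\mathcal R}
\newcommand{\FF}{\mathcal F}
\newcommand{\DD}{\mathcal D}
\setlist[enumerate]{label=\textnormal{(\alph*)},leftmargin=*}

\title{\scshape Sharp stability for the phase-field\\ Faber--Krahn theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove sharp stability estimates for the phase-field Faber--Krahn theorem of H\"uttl, Knopf and Laux, which answers a question raised by these authors. For any bounded non-negative potential, the decrease of the principal eigenvalue under symmetric rearrangement controls a weighted mean square distance of the level sets from concentric balls. The constant does not depend on the height of the potential, and hence not on the interface parameter $\eps$. For the problem regularized by a Ginzburg--Landau energy of double-obstacle type, we show that the minimizer is unique for small $\eps$ and that the energy excess controls the squared $L^1$-distance from its translates, uniformly in $\eps$. For smooth double-well potentials, this estimate holds up to an error $O(\eps|\log\eps|^{1/2})$ in the distance, and an error of order $\eps$ cannot be avoided.
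\end{abstract}

\section{Introduction}

By the \emph{Faber--Krahn theorem}, a ball $B$ has the least principal Dirichlet eigenvalue among all open sets $E\subset\R^n$ of the same volume. Its sharp quantitative form reads
\begin{equation}\label{BDV}
\lambda_1(E)-\lambda_1(B)\ge c_n|E|^{-2/n}\min_{x\in\R^n}\Big(\frac{|E\triangle(B+x)|}{|E|}\Big)^2 .
\end{equation}
It is due to Brasco, De Philippis and Velichkov \cite{BDV}. Symmetrization had earlier given the exponent $4$, see \cite{FMP2}.

In the diffuse interface approach of \cite{BO,GHKKL}, the set is replaced by a phase-field $\varphi:\Omega\to[0,1]$ on a design domain $\Omega$, here a ball. The Dirichlet eigenvalue is replaced by the principal eigenvalue $\lambda^{\eps,\varphi}$ of $-\Delta+b^\eps(\varphi)$, where $b^\eps$ is large near $0$ and vanishes at $1$. One then minimizes
\[
J^\eps_\gamma(\varphi)=\lambda^{\eps,\varphi}+\gamma E^\eps(\varphi)
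\]
under a mass constraint, $E^\eps$ being the Ginzburg--Landau energy. H\"uttl, Knopf and Laux \cite{HKL} proved that $\lambda^{\eps,\varphi^*}\le\lambda^{\eps,\varphi}$ for the symmetric-decreasing rearrangement $\varphi^*$, and that every minimizer of $J^\eps_\gamma$ is symmetric-decreasing. They asked for a quantitative version, and expected symmetrization to give a suboptimal one.

We obtain the optimal exponent, with constants independent of $\eps$. Theorem~\ref{T1} quantifies the eigenvalue inequality for arbitrary potentials. It implies the symmetry theorem of \cite{HKL} and, in the sharp interface limit, \eqref{BDV} for bounded sets. Theorem~\ref{T2} concerns the full functional. For double-obstacle potentials and small $\eps$, it shows that there is exactly one minimizer $\varphi_\eps$ and that
\begin{equation}\label{ideal}
J^\eps_\gamma(\varphi)-J^\eps_\gamma(\varphi_\eps)\ge c\min_{x\in\R^n}\|\varphi-\varphi_\eps(\cdot-x)\|_{L^1(\R^n)}^2
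\end{equation}
for all admissible $\varphi$. Neither convexity nor differentiability of $b^\eps$ is assumed. For the quartic double-well potential, \eqref{ideal} is false in general (Proposition~\ref{P}), and we prove it up to an error that is optimal except possibly for a factor $|\log\eps|^{1/2}$. We do not know whether this factor can be removed, and we do not settle uniqueness for smooth wells.

Our starting point is an idea of Guerra, Machado and Ramos \cite{GMR}. They reproved \eqref{BDV}, with a computable constant, by estimating the \emph{derivative} of the asymmetry along the level sets of the torsion function; see \cite{GNR} for the fractional case. Their balls have moving centers, and they use the strong isoperimetric inequality of \cite{FJ} and the Kohler--Jobin inequality. A phase-field has a whole family of level sets, for which we need a common center. We derive a differential inequality with a fixed center from the classical isoperimetric inequality for unions and intersections with balls (Lemma~\ref{L:level}), and we apply it directly to the eigenfunction. Uniqueness comes from a convexity property of the eigenvalue as a function of the volumes of the level sets, in the spirit of displacement convexity \cite{McC}.

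Several related stability results are known. Mazari \cite{Maz} proved quadratic stability of the optimal potential under $L^1$ and $L^\infty$ constraints, in the disk and for a fixed height. Carlen, Frank and Lieb \cite{CFL} treated $L^p$ constraints. Acampora, Lamboley and Mazari-Fouquer \cite{ALM} obtained a sharp form of Talenti's inequality for source terms, also in terms of a weighted asymmetry of level sets. These results do not address the singular limit $b^\eps(0)\to\infty$. The closest precedent for \eqref{ideal} is the work of Maggi and Restrepo \cite{MR} on uniqueness and $\eps$-uniform stability for the Allen--Cahn energy on $\R^n$, with a nonlinear volume constraint and without an eigenvalue term.

Section~\ref{S2} collects notation and tools, Section~\ref{S3} states the results, and Section~\ref{S4} contains all proofs.

\section{Preliminaries and important tools}\label{S2}

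\subsection{Notation}
Let $n\ge2$, $\Omega=B_R(0)\subset\R^n$, $M=|\Omega|$, $\omega_n=|B_1(0)|$ and $\alpha=2-2/n$. Phase-fields and eigenfunctions are extended by zero outside $\Omega$, and $\|\cdot\|_p$ is the norm of $L^p(\R^n)$. We write $B^y(x)$ for the open ball with center $x$ and \emph{volume} $y$, and $B^y=B^y(0)$. Its perimeter is $I(y)=n\omega_n^{1/n}y^{1-1/n}$, and its principal Dirichlet eigenvalue is $\lambda_D(y)$.

A radial function is viewed as a function of the radius $r$ or, more often, of $y=\omega_nr^n\in(0,M)$. A prime denotes $\mathrm d/\mathrm dy$ and a subscript $r$ the radial derivative. Thus $|\nabla f|=I|f'|$ and $\int_\Omega f=\int_0^Mf\dd y$.

\subsection{Assumptions}
\begin{enumerate}[label=(A\arabic*)]
\item $\psi\in C^2([0,1])$ vanishes at $0$ and $1$ and is positive in between. At each endpoint, $\psi'\ne0$ or $\psi''>0$. We put $\sigma=0$ if $\psi'(0)\psi'(1)\neq0$ (\emph{double-obstacle type}) and $\sigma=1$ otherwise.
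\item The functions $b^\eps:[0,1]\to[0,\beta^\eps]$ are continuous, strictly decreasing and onto. As $\eps\searrow0$, they increase to a function $b^0$ with $b^0(\frac12)<\infty$, and $\eps\beta^\eps$ stays bounded.
\item $b^0(s)\to\infty$ as $s\searrow0$.
\end{enumerate}

\begin{Rem}
The assumptions of \cite{HKL} imply (A1) and (A2). Condition (A3), used only for Theorem~\ref{T2} and its consequences, is not listed there, but it is needed for the limit to be a Dirichlet problem. Without it, raising a phase-field to the height $\eps^2$ on a compact subset of $\Omega$ would keep the potential bounded there at vanishing cost.
\end{Rem}

\subsection{Symmetric-decreasing rearrangements}
We use the P\'olya--Szeg\H o and Hardy--Littlewood inequalities \cite{LL} and two further facts. First, by \cite{FMP}, every set $F$ of finite perimeter with $|F|=y$ satisfies
\begin{equation}\label{FMP}
\min_x|F\triangle B^y(x)|\le C_n\,y\,\big(P(F)/I(y)-1\big)^{1/2}.
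\end{equation}
Second, every measurable $f\ge0$ on $\Omega$ can be written as $f=f^*\circ Y$ with a measure-preserving map $Y:\Omega\to(0,M)$ (Ryff's theorem, \cite[Chapter~2, Section~7]{BS}). The sets $F_y=\{Y<y\}$ are nested and have volume $y$. Up to null sets, they include all level sets $\{f>s\}$ and $\{f\ge s\}$. Put
\[
a_x(y)=|F_y\setminus B^y(x)|=\tfrac12|F_y\triangle B^y(x)|,\qquad y\in[0,M].
\]
The volumes $y\pm a_x(y)$ of $F_y\cup B^y(x)$ and $F_y\cap B^y(x)$ are non-decreasing, so $a_x$ is $1$-Lipschitz.

\begin{Lem}\label{L:level}
For $0\le f\in H^1_0(\Omega)$, there is a measurable function $e:(0,M)\to[0,1]$ such that:
\begin{enumerate}
\item $\int_0^M|\nabla f^*|^2e^2\dd y\le\|\nabla f\|_2^2-\|\nabla f^*\|_2^2$.
\item $\min_xa_x(y)\le C_n\,y\,e(y)$ for almost every $y$.
\item For every $x\in\R^n$, we have $\dfrac{a_x}{3y}-2e\le a_x'\le\dfrac{a_x}{y}+e$ almost everywhere.
\end{enumerate}
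\end{Lem}

\subsection{Radial ground states}\label{S:rad}
For a bounded measurable $V\ge0$ on $\Omega$, let $Q_V(u)=\int_\Omega(|\nabla u|^2+Vu^2)$. Let $\lambda(V)$ be the minimum of $Q_V$ over $u\in H^1_0(\Omega)$ with $\|u\|_2=1$. The positive minimizer is called the ground state.

Let $V_*$ be the radially non-decreasing function equimeasurable with $V$, let $\lambda=\lambda(V_*)$, and let $W$ be the ground state of $V_*$. Then $W\in C^1(\overline\Omega)$ is symmetric-decreasing and $W_r(R)\ne0$. We set
\[
G=|\nabla W|,\qquad k=G/W,\qquad H=G^2+(\lambda-V_*)W^2,
\]
and define a measure on $(0,M]$ by
\begin{equation}\label{mu}
\mu=W^2\dd V_*+G(M)^2\,\delta_M .
\end{equation}
Here $\mathrm dV_*$ is the Stieltjes measure of $V_*$ on $(0,M)$. It is the image of $\mathrm dt$ under $t\mapsto y_t:=|\{V\le t\}|$. The eigenvalue equation gives
\begin{equation}\label{Ric}
k_r=k^2-\tfrac{n-1}{r}k+\lambda-V_*,\qquad k(0)=0,\qquad k\to\infty\ \text{ as }r\to R,
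\end{equation}
as well as $-\mathrm dH=W^2\dd V_*+\alpha G^2\dd y/y$ and $H(M-)=G(M)^2$. Hence $0\le H\le G^2+\lambda W^2$. Taking $H$ right-continuous, we obtain for Lipschitz functions $\xi$ and $0\le y_0<M$ that
\begin{equation}\label{Noe}
\int_{y_0}^MH\xi'\dd y=\int_{(y_0,M]}\big(\xi-\xi(y_0)\big)\Big(\mathrm d\mu+\alpha G^2\frac{\mathrm dy}y\Big),
\end{equation}
where the measure on the right has total mass $H(y_0)$. In particular, as $\int H\dd y=2\int G^2\dd y$,
\begin{equation}\label{mass}
\int y\dd\mu=\frac2n\|\nabla W\|_2^2,\qquad \mu((0,M])\le\lambda W(0)^2 .
\end{equation}

\begin{Lem}\label{L:rad}
\begin{enumerate}
\item We have $\sqrt{(V_*-\lambda)_+}\le k\le\max\{4n/r,\ 2\|V\|_\infty^{1/2},\ 2/(R-r)\}$.
\item Suppose that $\lambda=1$ and $|\{V<2\}|\le K$. Then $R>1$ and $k\le\tan r$ for $r<\pi/2$. With constants depending only on $n$ and $K$, we have $k\ge c\min\{r,1\}$ in $\Omega$ and $c\le W\le C$ in $B_1(0)$. If $y\le K$ and $V_*\le K$ in $B^y$, then $W(y)^2+G(y)^2\ge c$.
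\end{enumerate}
\end{Lem}

\subsection{Radial deformations}
For $s\ge-1$ and $t>-1$, let $\Theta(t)=\min\{t^2,|t|\}$ and
\begin{align*}
\RR(s,t)&=\frac{(1+s)^\alpha}{1+t}-1-\alpha s+t\\
&=\frac{\big(1+t-(1+s)^{\alpha/2}\big)^2}{1+t}+2\Big((1+s)^{\alpha/2}-1-\frac\alpha2s\Big).
\end{align*}
Then $\RR(s,t)=O(s^2+t^2)$ near the origin, and for bounded $s$,
\begin{equation}\label{R}
\RR(s,t)\ge c\,\Theta(t)-Cs^2,\qquad |st|\le C\big(s^2+\Theta(t)\big).
\end{equation}
Let $T(y)=y+\xi(y)$ be a non-decreasing Lipschitz map of $[0,M]$ into itself with $T(0)=0$. Let $\tilde f\in H^1_0(\Omega)$ be radial and vanish beyond $T(M)$, and let $f=\tilde f\circ T$. A change of variables gives
\begin{equation}\label{def}
\|\nabla\tilde f\|_2^2=\int_0^M|\nabla f|^2\Big(1+\alpha\frac\xi y-\xi'+\RR\Big(\frac\xi y,\xi'\Big)\Big)\dd y,
\end{equation}
with the integrand read as $0$ where $T'=0$. If $T$ is bi-Lipschitz, then \eqref{def} and \eqref{Noe} show that $\tilde W=W\circ T^{-1}$ satisfies
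\begin{equation}\label{defW}
Q_{V_*\circ T^{-1}}(\tilde W)-\lambda\|\tilde W\|_2^2=\int_0^MG^2\RR\Big(\frac\xi y,\xi'\Big)\dd y-\int\xi\dd\mu .
\end{equation}

\section{Formulation of the problem and the main results}\label{S3}

We begin with the eigenvalue alone. For a potential $V$ and $y=y_t$, write $D_y=\{V\le t\}$, and let $D_M=\Omega$. This defines $D_y$, up to null sets, for $\mu$-almost every $y$.

\begin{Thm}[Stability for arbitrary potentials]\label{T1}
Let $V\ge0$ be bounded and measurable. Put $\ell=\lambda(V_*)^{-n/2}$, and let $K$ be such that $|\{V<2\lambda(V_*)\}|\le K\ell$. Then there is $x\in\R^n$ with
\[
\ell\int_{(0,M]}\Big(\frac{|D_y\triangle B^y(x)|}{\ell+y}\Big)^2\dd\mu(y)\le C\big(\lambda(V)-\lambda(V_*)\big),
\]
where $C$ depends only on $n$ and $K$.
\end{Thm}

The choice $K=M/\ell$ is always possible. The weight $\mu$ depends only on the distribution of $V$. It accounts for the fact that the eigenvalue hardly reacts to level sets on whose boundary the ground state is exponentially small.

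For measurable $\varphi:\Omega\to[0,1]$, set $\lambda^{\eps,\varphi}=\lambda(b^\eps(\varphi))$. We have $b^\eps(\varphi)_*=b^\eps(\varphi^*)$, and the sets $D_y$ are the superlevel sets $F_y$ of $\varphi$.

\begin{Cor}[Quantitative phase-field Faber--Krahn inequality]\label{C1}
\leavevmode
\begin{enumerate}
\item Let $\eps>0$, let $\varphi:\Omega\to[0,1]$ be measurable, and let $\lambda^{\eps,\varphi^*}\le\Lambda$. With constants depending only on $n,R,\Lambda$, we have $c\le\mu((0,M])\le C$ and
\[
\lambda^{\eps,\varphi}-\lambda^{\eps,\varphi^*}\ge c\,\inf_x\int|F_y\triangle B^y(x)|^2\dd\mu(y).
\]
Moreover, $\lambda^{\eps,\varphi}=\lambda^{\eps,\varphi^*}$ only if $\varphi=\varphi^*$.
\item Let $E\subset\Omega$ be measurable with $0<|E|=v=\omega_nr^n<M$. If $\beta\ge2\lambda_D(v)$ and $\beta\ge(R-r)^{-2}$, then
\[
\lambda(\beta\one_{\Omega\setminus E})-\lambda(\beta\one_{\Omega\setminus B^v})\ge c_n\,v^{-2/n}\min_x\Big(\frac{|E\triangle B^v(x)|}{v}\Big)^2 .
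\]
\end{enumerate}
\end{Cor}

Letting $\beta\to\infty$ in (b) gives \eqref{BDV} for all bounded open sets.

We turn to the optimization problem. Fix $m\in(0,1)$ and $\gamma>0$, put $v=mM$, and let
\[
\Phi_m=\Big\{\varphi\in H^1_0(\Omega;[0,1]):\int_\Omega\varphi=v\Big\},\qquad
E^\eps(\varphi)=\int_\Omega\Big(\frac\eps2|\nabla\varphi|^2+\frac1\eps\psi(\varphi)\Big).
\]
The functional $J^\eps_\gamma$ has minimizers in $\Phi_m$ by the direct method. Since $E^\eps(\varphi^*)\le E^\eps(\varphi)$, Corollary~\ref{C1}(a) shows that they are symmetric-decreasing, which is the main theorem of \cite{HKL}. We denote the \emph{excess} by
\[
\delta(\varphi)=J^\eps_\gamma(\varphi)-\min_{\Phi_m}J^\eps_\gamma .
\]

\begin{Thm}[Uniform stability of minimizers]\label{T2}
Assume \textnormal{(A1)--(A3)}. There are $C,\eps_0>0$, depending only on $n,R,m,\gamma,\psi$ and the family $(b^\eps)$, such that for all $\eps\le\eps_0$, all $\varphi\in\Phi_m$ and every minimizer $\varphi_\eps$:
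\begin{enumerate}
\item $\min_x\|\varphi-\varphi^*(\cdot-x)\|_1\le C\big(\sqrt{\delta(\varphi)}+\sigma\eps\big)$,
\item $\|\varphi^*-\varphi_\eps\|_1\le C\big(\sqrt{\delta(\varphi)}+\sigma\eps|\log\eps|^{1/2}\big)$.
\end{enumerate}
In particular, if $\psi$ is of double-obstacle type, then the minimizer is unique and \eqref{ideal} holds with $c$ independent of $\eps$.
\end{Thm}

Our last result shows that both terms in (a) are optimal.

\begin{Pro}[Optimality]\label{P}
\leavevmode
\begin{enumerate}
\item For small $\eps$ and $t>0$, there is $\varphi\in\Phi_m$ with $\varphi^*=\varphi_\eps$, $\delta(\varphi)\le Ct^2$ and $\min_x\|\varphi-\varphi_\eps(\cdot-x)\|_1\ge ct$.
\item Let $\psi(s)=\frac14s^2(1-s)^2$ and $b^\eps(s)=1-s+\eps^{-1/n}(\frac12-s)_+^2$, and let $\gamma$ be large. Then, as $\eps\to0$, there are $\varphi\in\Phi_m$ such that $\varphi^*$ is a minimizer, $\delta(\varphi)=o(\eps^2)$, and $\min_x\|\varphi-\varphi_\eps(\cdot-x)\|_1\ge c\eps$ for every minimizer $\varphi_\eps$.
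\end{enumerate}
\end{Pro}

The examples in (a) have ellipsoidal level sets. They also show that the exponent $2$ in Theorem~\ref{T1} cannot be lowered.

\section{Proofs}\label{S4}

We first prove the two preliminary lemmas.

\begin{proof}[Proof of Lemma~\ref{L:level}]
Write $g(y)=I(y)|(f^*)'(y)|$. Define $q\ge0$ by
\[
\int_{\{Y\in S\}}\big(|\nabla f|-g(Y)\big)^2=\int_Sq\dd y\qquad\text{for Borel sets }S\subset(0,M).
\]
If $\tilde f=f^*\circ\tilde Y\in H^1(\R^n)$ for some $\tilde Y:\R^n\to[0,M]$, then the coarea formula and the substitution $t=f^*(y)$ give
\begin{equation}\label{coarea}
\int_{\{\tilde Y\in S\}}|\nabla\tilde f|=\int_S\frac gI\,P(\{\tilde Y<y\})\dd y .
\end{equation}
Applying this to $f$ and expanding the square, we find
\[
\|\nabla f\|_2^2-\|\nabla f^*\|_2^2=\int_0^M\Delta\dd y,\qquad\Delta:=q+2g^2\Big(\frac{P(F_y)}{I}-1\Big)\ge q .
\]
Set $e=\min\{1,\sqrt\Delta/g\}$, with $e=1$ where $g=0$. Then (a) holds. Where $e=1$, (b) and (c) follow from $a_x\le y$ and $|a_x'|\le1$. Where $e<1$, (b) follows from \eqref{FMP}.

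To prove (c) where $e<1$, fix $x$ and write $a=a_x$. Extend $Y$ by $M$ outside $\Omega$, and let
\[
Y_0(z)=\min\{\omega_n|z-x|^n,M\},\qquad Y_+=\min\{Y,Y_0\},\qquad Y_-=\max\{Y,Y_0\}.
\]
The functions $f_\pm=f^*\circ Y_\pm$ are the maximum and the minimum of $f$ and $f^*(\cdot-x)$. The sets $\{Y_\pm<y\}$ have volume $y\pm a(y)$; call their perimeters $P_\pm(y)$. Almost everywhere in $\{Y_\pm<M\}$, the function $|\nabla f_\pm|-g(Y_\pm)$ vanishes where $Y_\pm=Y_0$, and it equals $|\nabla f|-g(Y)$ where $Y_\pm=Y$. Hence, by \eqref{coarea} and the Cauchy--Schwarz inequality,
\[
\Big|\int_Sg\Big(\frac{P_\pm}I-(1\pm a')\Big)\dd y\Big|
\le\int_{\{Y\in S\}}\big||\nabla f|-g(Y)\big|\le|S|^{1/2}\Big(\int_Sq\dd y\Big)^{1/2}.
\]
Lebesgue differentiation and the isoperimetric inequality yield, almost everywhere in $\{e<1\}$,
\[
1\pm a'\ge P_\pm/I-e\ge(1\pm a/y)^{1-1/n}-e .
\]
Now (c) follows from $(1+s)^{1-1/n}\ge1+s/3$ and $(1-s)^{1-1/n}\ge1-s$ for $s\in[0,1]$.
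\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:rad}]
(a) We use \eqref{Ric} and $k\ge0$. If $k^2<V_*-\lambda$ at some radius, then $k$ decreases from there on and cannot blow up at $R$. If $k$ exceeds the stated maximum at some $r$, then $k_r\ge k^2/2$ from there on, and $k$ blows up before $R$.

(b) From $k_r\le k^2+1$, we get $k\le\tan r$ and $R\ge\pi/2$. Let $L\le C$ be the radius of $\{V_*<2\}$. By (a), $k\ge1$ for $r\ge L$ (if $L=R$, read this as $k(L-)=\infty$). Let $r_1<L$ and $\eta=k(r_1)/r_1$. If $V_*(r_1)\le1$, then
\[
r_1^{n-1}G(r_1)=\int_0^{r_1}(1-V_*)Wr^{n-1}\dd r\ge\big(1-V_*(r_1)\big)W(r_1)\,r_1^n/n .
\]
So in any case $1-V_*\le n\eta$ for $r\ge r_1$, and $k_r\le k+n\eta$ as long as $k\le1$. As $k$ must reach $1$ by the radius $L$, Gronwall's lemma gives $\eta(L+n)\exp(L)\ge1$. This proves $k\ge c\min\{r,1\}$.

The two bounds for $k=-(\log W)_r$ and $\|W\|_2=1$ imply $c\le W\le C$ in $B_1(0)$. The last claim follows from Gronwall's lemma, since $|(W^2+G^2)_r|\le C(W^2+G^2)$ where $r\ge1$ and $V_*\le K$.
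\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By scaling, assume $\lambda=\ell=1$. Let $u$ be the ground state of $V$ and $\delta=\lambda(V)-1$. Then $\delta$ is the sum of the three non-negative terms
\[
\delta_1=\|\nabla u\|_2^2-\|\nabla u^*\|_2^2,\qquad
\delta_2=\int_\Omega\big(Vu^2-V_*(u^*)^2\big),\qquad
\delta_3=Q_{V_*}(u^*)-1 .
\]
Let $F_y$, $a_x$ and $e$ be given by Lemma~\ref{L:level} for $u$.

\emph{Step 1: The radial part.} For radial $h\in H^1_0(\Omega)$, the ground state representation reads $Q_{V_*}(h)-\|h\|_2^2=\|h_r+kh\|_2^2$. So $f=u^*_r+ku^*$ satisfies $\|f\|_2^2=\delta_3$. Choose $\tau\ge0$ such that $h=u^*-\tau W$ vanishes on $\partial B_1(0)$. Then $(h/W)_r=f/W$, and Poincar\'e's inequality gives $\|h\|_{L^2(B_1(0))}\le C\|f\|_2$. For $r>1$, we use $k\ge c$ to get
\[
r^{\frac{n-1}2}|h(r)|\le\int_1^r\exp\big(-c(r-s)\big)(1+r-s)^{\frac{n-1}2}\,s^{\frac{n-1}2}|f(s)|\dd s .
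\]
By Young's convolution inequality, $\|h\|_2\le C\sqrt\delta$. Since $|\tau-1|\le\|h\|_2$, the function $\eta=u^*-W$ also satisfies $\|\eta\|_2\le C\sqrt\delta$. Moreover, $\eta_r+k\eta=f$, so $\|\nabla\eta\|_2^2\le Q_{V_*}(\eta)=\delta_3+\|\eta\|_2^2$. Thus
\[
\|\nabla\eta\|_2+\|k\eta\|_2\le C\sqrt\delta .
\]
Let $Z$ be the set of those $y$ for which $|\nabla u^*|<G/2$ or $u^*<W/2$. On $Z$, we have $G\le2|\nabla\eta|+2k|\eta|$. Together with Lemma~\ref{L:level}(a), this gives
\begin{equation}\label{Ge}
\int_0^MG^2(e+\one_Z)^2\dd y\le C\delta .
\end{equation}

\emph{Step 2: A common center.} Put $\zeta(y)=|Z\cap(0,y)|$. We claim that there is $x$ such that $a=a_x$ satisfies
\begin{equation}\label{center}
\int\Big(\frac{a+\zeta}{1+y}\Big)^2\dd\mu\le C\delta .
\end{equation}
On $(0,\omega_n)$, we have $G^2\ge cy^{2/n}\ge cy$. By \eqref{Ge} and Lemma~\ref{L:level}(b), we can therefore choose $y_0\in(\omega_n/2,\omega_n)$ and $x$ with $a(y_0)\le C\sqrt\delta$. Also, $\zeta(y_0)^2\le C\int_ZG^2\dd y\le C\delta$.

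For $y\le y_0$, Lemma~\ref{L:level}(c) gives $(y^{-1/3}a)'\ge-2y^{-1/3}e$. Hence
\[
a(y)\le Ca(y_0)+Cy^{1/3}\Big(\int_y^{y_0}s^{-5/3}\dd s\Big)^{1/2}\Big(\int_0^{y_0}G^2e^2\dd s\Big)^{1/2}\le C\sqrt\delta .
\]
As $\mu$ has bounded mass by \eqref{mass}, this settles the part of \eqref{center} over $(0,y_0]$.

For $y\ge y_0$, let $\theta=(a+\zeta)/y$. Lemma~\ref{L:level}(c) gives $\theta'\le(e+\one_Z)/y$, and Lemma~\ref{L:rad} gives $H\le CG^2$ and $H(y_0)\le C$. Applying \eqref{Noe} to $\theta^2$, we obtain
\[
\int_{(y_0,M]}\theta^2\dd\mu+\alpha\int_{y_0}^M\theta^2G^2\frac{\mathrm dy}y
\le C\delta+C\int_{y_0}^M\theta\,(e+\one_Z)\,G^2\frac{\mathrm dy}y .
\]
Young's inequality and \eqref{Ge} complete the proof of \eqref{center}.

\emph{Step 3: From the ground state to the potential.} The layer cake formula gives
\[
\delta_2=\int_0^\infty\Big(\int_{F_{y_t}}u^2-\int_{D_{y_t}}u^2\Big)\dd t .
\]
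Fix $y=y_t\in(0,M)$ and put $d(y)=|F_y\setminus D_y|=|D_y\setminus F_y|$. For $s\in(0,y)\setminus Z$, Lemma~\ref{L:rad} shows that
\[
-\big((u^*)^2\big)'(s)\ge\frac{k(s)W(s)^2}{2I(s)}\ge\frac{cW(y)^2}{1+y}.
\]
Since $u\le u^*(y)$ outside $F_y$, it follows that
\begin{align*}
\int_{F_y}u^2-\int_{D_y}u^2&\ge\int_{y-d}^y\big(u^*(s)^2-u^*(y)^2\big)\dd s\\
&=\int_{y-d}^y(s-y+d)\big|\big((u^*)^2\big)'\big|\dd s\ge\frac{cW(y)^2}{1+y}\,(d-\zeta)_+^2 .
\end{align*}
As $d(M)=0$, we conclude that $\int(d-\zeta)_+^2(1+y)^{-1}\dd\mu\le C\delta$. The theorem now follows from \eqref{center} and $\frac12|D_y\triangle B^y(x)|\le(d-\zeta)_++\zeta+a$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
(a) Use Theorem~\ref{T1} with $K=M\Lambda^{n/2}$, together with \eqref{mass} and $\lambda\ge\|\nabla W\|_2^2\ge\lambda_D(M)$. If the eigenvalues agree, then the atom of $\mu$ at $M$ forces $x=0$. Almost all level sets are then centered balls.

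(b) Scale so that $\lambda(V_*)=1$. Then $\lambda_D(v)\ge1$ and $\beta\ge2$, so we may take $K=v\le C_n$. By Lemma~\ref{L:rad}, $k(v)\ge1$, hence $r\ge\pi/4$. The same lemma gives $k(v)\le C\sqrt\beta$ and $W(v)^2+G(v)^2\ge c$. Therefore $\mu(\{v\})=\beta W(v)^2\ge c_n$, and Theorem~\ref{T1} applies.
\end{proof}

We now prepare the proof of Theorem~\ref{T2}. From here on, $\eps$ is small, constants depend on the data listed in that theorem, and we write $J$, $b$, $\beta$ without indices. A competitor that is affine in $y$ across a layer of width $\eps$ shows that $\min J\le C$.

We call a symmetric-decreasing $\phi\in\Phi_m$ with $\delta(\phi)\le1$ a \emph{profile}. We attach to it the objects of Section~\ref{S:rad} for $V=b(\phi)$. As $c\le\lambda\le C$, Lemma~\ref{L:rad} applies after rescaling. In particular, $W$, $G$ and the mass of $\mu$ are bounded, and $k\ge cr$. Put
\[
N=\frac{\gamma\eps}2|\nabla\phi|^2,\qquad\mathrm d\nu=-\phi'\dd y .
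\]
The image of $\nu$ under $\phi$ is the Lebesgue measure on $(0,\phi(0+))$.

By (A1)--(A3), we can fix $s_0\in(0,\frac14)$ such that
\begin{equation}\label{s0}
\psi'(s)\ge cs^\sigma,\quad-\psi'(1-s)\ge cs^\sigma\quad\text{for }s\le s_0,\qquad b(s_0)\ge b(\tfrac12)+1 .
\end{equation}
Let $y_-=|\{\phi>1-s_0\}|$ and $y_+=|\{\phi>s_0\}|$. Since $\int(N+\psi(\phi)/\eps)\dd y\le C$ and $\psi(s)\ge c\min\{s,1-s\}^2$, we have
\begin{equation}\label{thin}
\|\phi-\one_{B^v}\|_1+|y_\pm-v|\le C\sqrt\eps,\qquad y_+-y_-\le C\eps .
\end{equation}
For Lipschitz $\xi$ with $\xi(0)=0$, the first inner variation of $J$ is
\[
\FF(\xi)=\int_0^M\Big(\Big(\frac\gamma\eps\psi(\phi)-N\Big)\xi'+\alpha N\frac\xi y\Big)\dd y-\int\xi\dd\mu,
\qquad|\FF(\xi)|\le C\operatorname{Lip}\xi .
\]
Indeed, if $\xi(M)\le0$ and $\operatorname{Lip}\xi\le C$, then \eqref{def} and \eqref{defW} show that for $T=y+\tau\xi$ and $0<\tau\le c$,
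\begin{equation}\label{var}
J(\phi\circ T^{-1})\le J(\phi)+\tau\FF(\xi)+C\tau^2,\qquad\int_\Omega\phi\circ T^{-1}=v+\tau\int\xi\dd\nu .
\end{equation}
The next lemma turns this into an approximate Euler--Lagrange equation that involves no derivative of $b$.

\begin{Lem}\label{L:inner}
Let $y_1\in(0,v)$ and $\delta\in[0,1]$. Let $\phi$ be a profile such that $J(\phi)\le J(\tilde\phi)+\delta$ for all symmetric-decreasing $\tilde\phi\in\Phi_m$ that agree with $\phi$ on $(0,y_1)$. Let $\xi$ be $L$-Lipschitz with $\xi=0$ on $[0,y_1]$ and $\xi(M)\le0$. Then, with constants also depending on $y_1$:
\begin{enumerate}
\item $\FF(\xi)\ge-C\,|\int\xi\dd\nu|-CL\sqrt\delta$.
\item There is $p\ge0$ with $\int p\dd y\le C\sqrt\delta$ such that $|N-\gamma\psi(\phi)/\eps|\le C+p$ and $N\le C(|\phi'|+p)$ on $(y_1,M)$. In particular, $1\le C\eps(N+p)$ on $(y_-,y_+)$.
\item $\displaystyle-\int\xi\,\psi'(\phi)\dd\nu\le C\eps\Big(\int|\xi|\dd\nu+\int\max\{-\xi,0\}\dd\mu+\int N|\xi'|\dd y+L\sqrt\delta\Big)$.
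\end{enumerate}
\end{Lem}

\begin{proof}
(a) We may assume $L=1$. The function $\chi_0=\min\{(y-y_1)_+,M-y\}$ satisfies $\int\chi_0\dd\nu\ge c$ by \eqref{thin}. Subtracting a multiple of $\chi_0$, we may assume $\int\xi\dd\nu=0$. Now use \eqref{var} with $\tau=c\sqrt\delta$, or let $\tau\to0$ if $\delta=0$.

(b) Let $q=N-\gamma\psi(\phi)/\eps$ and $S=\{y>y_1:|q|>C_1\}$. Apply (a) to
\[
\xi(y)=\int_0^y\one_S\operatorname{sgn}q\dd s-|S|\,\frac{(y-y_1)_+}{M-y_1}.
\]
Since $|\xi|\le2|S|$, this gives $\int_S|q|\dd y\le C_2|S|+C\sqrt\delta$ with $C_2$ independent of $C_1$. Take $C_1=2C_2$ and $p=|q|\one_S$. Where $N>2p$, we have $N\le C/\eps$, and hence $N\le C\sqrt{\eps N}\,|\phi'|\le C|\phi'|$.

(c) This follows from (a), from $\int\psi(\phi)\xi'\dd y=\int\xi\psi'(\phi)\dd\nu$, and from the bound $\int N|\xi|\dd y\le C\int|\xi|\dd\nu+CL\sqrt\delta$ provided by (b).
\end{proof}

\begin{Lem}\label{L:core}
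Let $\phi$ be a profile and $\delta=\delta(\phi)$.
\begin{enumerate}
\item We have $\int_0^{y_-}(1-\phi)\dd y\le C(\eps+\delta)$. If $\sigma=0$, then $1-\phi\le C\delta$ on $(0,y_--C\eps)$.
\item Let $\rho\in(0,v)$. If $\eps$ and $\delta$ are small in terms of $\rho$, there is a profile $\tilde\phi$ with $\tilde\phi=1$ on $(0,v-\rho)$ and $\|\tilde\phi-\phi\|_1+\delta(\tilde\phi)\le C_\rho(\delta+\sigma\eps)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $w=1-\phi$, $t\in(0,1]$ and $\phi_t=\min\{1,(1+t)\phi\}$. Passing from $\phi$ to $\phi_t$ does not increase the eigenvalue, and it increases $\int N\dd y$ by at most $Ct$. On $(y_-,M)$, we have $\psi(\phi_t)\le(1+Ct)\psi(\phi)$ by (A1). On $(0,y_-)$, we have $\psi(\phi)-\psi(\phi_t)\ge cw^\sigma\min\{t,w\}$ by \eqref{s0}.

We restore the mass by setting $\tilde\phi(y)=\phi_t(y/\tau)$ with a suitable $\tau\in[1/(1+t),1]$. This does not increase $E^\eps$, and it multiplies the eigenvalue by at most $\tau^{-2/n}$. Thus $\|\tilde\phi-\phi\|_1\le Ct$ and
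\[
0\le\delta(\tilde\phi)\le\delta+Ct-\frac c\eps\int_0^{y_-}w^\sigma\min\{t,w\}\dd y .
\]
For $t=\eps$, we obtain $\int_0^{y_-}w\dd y\le M\eps+C(\eps+\delta)$. If $\sigma=0$, take $t=w(y_--C_1\eps)$, provided this is positive. As $w$ is non-decreasing, we get $cC_1t\le\delta+Ct$, so $t\le C\delta$ for large $C_1$. This proves (a).

For (b), take $t=2w(v-\rho/2)$. By (a) and \eqref{thin}, $t\le C_\rho(\delta+\sigma\eps)$, and $\phi_t=1$ on $(0,v-\rho/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(a)]
We may assume $\delta=\delta(\varphi)\le1$. Then $\phi=\varphi^*$ is a profile with $\delta(\phi)\le\delta$, and Lemma~\ref{L:inner} applies with $y_1=v/4$. Let $a_x$ and $e$ be given by Lemma~\ref{L:level} for $\varphi$. Then
\[
\int Ne^2\dd y\le\delta,\qquad\int Ne\dd y\le C\sqrt\delta,\qquad\|\varphi-\phi(\cdot-x)\|_1=2\int a_x\dd\nu .
\]

\emph{Step 1: The middle levels.} By \eqref{thin} and the Cauchy--Schwarz inequality, $\int_{y_-}^{y_+}N\dd y\ge c$. So Lemma~\ref{L:level}(b) provides a center $x$ such that $a=a_x$ is at most $C\sqrt\delta$ at some point of $[y_-,y_+]$. We have $|a'|\le Ca+2e$ on $(y_1,M)$, and Lemma~\ref{L:inner}(b) gives $\int_{y_-}^{y_+}e\dd y\le C\sqrt\delta$. By Gronwall's lemma,
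\[
a\le a_0:=C\sqrt\delta\qquad\text{on }[y_-,y_+].
\]
Put $A=(a-a_0)_+$. It remains to estimate $\int A\dd\nu$ over $(y_+,M)$ and over $(0,y_-)$. By Lemma~\ref{L:inner}(b), for every measurable $S\subset(y_1,M)$,
\begin{equation}\label{NA}
\int_SN|A'|\dd y\le C\sqrt\delta+C\int_SA\dd\nu .
\end{equation}

\emph{Step 2: Comparison of two centers.} Corollary~\ref{C1}(a) provides $x'$ with $\int a_{x'}^2\dd\mu\le C\delta$. On $(0,y_-)$, we have $V\le b^0(\frac12)$, so Lemma~\ref{L:rad} gives $W^2+G^2\ge c$ at $y_-$. It also gives $k\le C\sqrt\beta$ on $[y_-,y_+]$. In view of \eqref{thin} and $\eps\beta\le C$, we obtain $W(y_+)^2\ge c/\beta\ge c\eps$, and \eqref{s0} yields $\mu([y_-,y_+])\ge c\eps$.

Hence $a+a_{x'}\le C\sqrt{\delta/\eps}$ at some point of $[y_-,y_+]$. This implies $\min\{|x-x'|,1\}\le C\sqrt{\delta/\eps}$, and therefore
\[
a\le a_{x'}+h\quad\text{on }[0,M],\qquad\text{for some }h\le M\text{ with }\eps h^2\le C\delta .
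\]

\emph{Step 3: The low levels.} Let $X=\int_{y_+}^MA\dd\nu$. On $[y_+,M]$, let $A_1=\min\{A,h\}$ and $A_2=A-A_1\le a_{x'}$, and extend both by zero. Lemma~\ref{L:inner}(c) for $\xi=-A_j$, together with \eqref{s0} and \eqref{NA}, gives
\[
\int\phi^\sigma A_1\dd\nu\le C\eps(X+h+\sqrt\delta),\qquad\int\phi^\sigma A_2\dd\nu\le C\eps(X+\sqrt\delta).
\]
If $\sigma=0$, we add these estimates and absorb $X$, which gives $X\le C\sqrt\delta$. If $\sigma=1$, we use the bathtub inequality $(\int A_j\dd\nu)^2\le2\|A_j\|_\infty\int\phi A_j\dd\nu$. It gives $X^2\le C\eps(X+\sqrt\delta)+C\delta$, so $X\le C(\eps+\sqrt\delta)$.

\emph{Step 4: The high levels.} If $\sigma=1$, then $A\le y_--y$ on $(0,y_-)$, and Lemma~\ref{L:core}(a) gives
\[
\int_0^{y_-}A\dd\nu\le\int_0^{y_-}(1-\phi)\dd y\le C(\eps+\delta).
\]
If $\sigma=0$, the same lemma gives $\nu((0,2y_1))\le C\delta$, and hence $\int_{y_1}^{2y_1}N\dd y\le C\sqrt\delta$. Let $\chi$ be a Lipschitz cut-off that vanishes on $[0,y_1]$ and equals $1$ on $[2y_1,M]$. Lemma~\ref{L:inner}(c) for $\xi=\chi A\one_{[0,y_-]}$ and \eqref{NA} give $\int\xi\dd\nu\le C\eps(\sqrt\delta+\int\xi\dd\nu)$. Thus $\int_0^{y_-}A\dd\nu\le C\sqrt\delta$.
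\end{proof}

For part (b), we need the convexity property mentioned in the introduction. It is a perturbation of the strict convexity of $y\mapsto\lambda_D(y)$.

\begin{Lem}\label{L:conv}
There is $\rho>0$ such that the following holds for small $\eps$. Let $\phi$ and $\phi_1$ be profiles that equal $1$ on $(0,v-\rho]$, and let $\phi_1$ be strictly decreasing on $[v-\rho,M]$. Define $T=y+\xi$ by $T=\phi_1^{-1}\circ\phi$ on $[v-\rho,M]$ and $T=y$ on $[0,v-\rho]$. Then the eigenvalue $\lambda_1=\lambda^{\eps,\phi_1}$ satisfies
\[
\lambda_1-\lambda+\int\xi\dd\mu\ge c\int\xi^2\dd\mu .
\]
\end{Lem}

\begin{proof}
In this proof, constants do not depend on $\rho$, and $\eps$ is small in terms of $\rho$. The potentials $V=b(\phi)$ and $V_1=b(\phi_1)$ vanish on $(0,v-\rho)$. By \eqref{thin} and (A3), they tend to infinity uniformly on $(v+\rho,M)$ as $\eps\to0$. Hence $\lambda$ and $\lambda_1$ lie between $\lambda_D(v+2\rho)$ and $\lambda_D(v-\rho)$, and
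\[
\theta:=(\lambda/\lambda_1)^{n/2}-1=O(\rho).
\]
Let $U$ be the multiple of the ground state of $V_1$ with $U(0)=W(0)$. Define $S=y+\zeta$ by $U\circ S=W$. Then $\zeta(M)=\xi(M)=0$. Where the potentials vanish, $U$ and $W$ are dilates of each other. Therefore
\[
\zeta=\theta y\quad\text{on }[0,y_0],\qquad y_0:=\frac{v-\rho}{\max\{1,1+\theta\}}\ge v-C\rho .
\]

\emph{Step 1: A lower bound.} The sublevel sets of $V_1$ and $V\circ S^{-1}$ have volumes $T(y_t)$ and $S(y_t)$. Moreover, $(\log U)'\le-c$ because $k\ge cr$ for every profile. Thus
\[
\int_\Omega(V_1-V\circ S^{-1})U^2=\int_0^\beta\!\int_{T(y_t)}^{S(y_t)}U^2\dd y\dd t\ge\int\big((\zeta-\xi)+c(\zeta-\xi)^2\big)\dd\mu .
\]
Adding \eqref{defW} for the map $S$, we obtain
\begin{equation}\label{conv1}
(\lambda_1-\lambda)\|U\|_2^2+\int\xi\dd\mu\ge\int_0^MG^2\RR\Big(\frac\zeta y,\zeta'\Big)\dd y+c\int(\xi-\zeta)^2\dd\mu .
\end{equation}

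\emph{Step 2: The outer layer.} By Lemma~\ref{L:rad}(a), $k\ge1/\rho$ on $(v+\rho,M)$. Since $k_r\le k^2+\lambda$, it follows that $k\ge c/\rho$, that is, $W\le C\rho G$, on $[y_0,M)$. There, the function $\Gamma(y)=\int_y^MG^2$ satisfies
\[
\Gamma\le IWG+\lambda\int_y^MW^2\le C\rho G^2+C\rho^2\Gamma,\qquad\text{so}\qquad\Gamma\le C\rho G^2 .
\]
Put $\DD=\int_{y_0}^MG^2\Theta(\zeta')\dd y$. An integration by parts and \eqref{R} give
\[
\int_{y_0}^M\zeta^2G^2\dd y=\zeta(y_0)^2\Gamma(y_0)+2\int_{y_0}^M\zeta\zeta'\Gamma\dd y\le C\rho\Big(\theta^2+\DD+\int_{y_0}^M\zeta^2G^2\dd y\Big).
\]
We absorb the last term and then apply \eqref{Noe} to $\zeta^2$, noting that $\mu((0,y_0])=0$ and that $H\le CG^2$ on $[y_0,M)$. This yields
\begin{equation}\label{conv2}
\int_{y_0}^M\zeta^2G^2\dd y\le C\rho(\theta^2+\DD),\qquad\int\zeta^2\dd\mu\le C(\theta^2+\DD).
\end{equation}

\emph{Step 3: Conclusion.} We have $\|U\|_2^2=1+\int\zeta\,|(W^2)'|\dd y$ and $\int y\,|(W^2)'|\dd y=1$. On $[y_0,M]$, we have $|(W^2)'|\le C\rho G^2$. Hence \eqref{conv2} gives $\big|\|U\|_2^2-1-\theta\big|\le C\rho(|\theta|+\sqrt\DD)$. Since $\lambda_1-\lambda=-\frac2n\lambda\theta(1+O(\rho))$, we get
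\[
-(\lambda_1-\lambda)(\|U\|_2^2-1)\ge\tfrac2n\lambda\theta^2-C\rho(\theta^2+\DD).
\]
On $(0,y_0)$, we use $\RR(\theta,\theta)=-\frac{n-2}{n^2}\theta^2(1+O(\rho))$ and $\int G^2\dd y\le\lambda$. On $(y_0,M)$, we use \eqref{R} and \eqref{conv2}. Inserting these bounds into \eqref{conv1}, we arrive at
\[
\lambda_1-\lambda+\int\xi\dd\mu\ge\frac{n+2}{n^2}\lambda\theta^2+c\DD-C\rho(\theta^2+\DD)+c\int(\xi-\zeta)^2\dd\mu .
\]
For small $\rho$, the claim follows from the second estimate in \eqref{conv2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(b)]
Fix $\rho$ as in Lemma~\ref{L:conv}, and put $y_1=v-\rho$. Let $\mathcal K$ be the class of symmetric-decreasing functions in $\Phi_m$ that equal $1$ on $(0,y_1)$, and let $\phi$ minimize $J$ in $\mathcal K$. Lemma~\ref{L:core}(b), applied to $\varphi_\eps$, shows that $\delta(\phi)\le C\sigma\eps$. Lemma~\ref{L:inner} applies to $\phi$ with $\delta=0$ and $p=0$. In particular, $\phi$ is Lipschitz.

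We may assume that $\delta(\varphi)$ is small. If $\sigma=1$, we may even assume $\delta(\varphi)\le\eps$, because otherwise \eqref{thin} gives the result. By Lemma~\ref{L:core}(b), applied to $\varphi^*$ and to $\varphi_\eps$, it then suffices to prove the following for $\phi_1\in\mathcal K$ with small $\delta_1=\delta(\phi_1)$:
\begin{equation}\label{goal}
\|\phi_1-\phi\|_1\le
\begin{cases}C\sqrt{\delta_1}&\text{if }\sigma=0,\\ C\eps|\log\eps|^{1/2}&\text{if }\sigma=1\text{ and }\delta_1\le C\eps.\end{cases}
\end{equation}
For fixed $\eps$, the functional $J$ is continuous in $H^1$. We may therefore assume that $-\phi_1'$ lies between two positive numbers on $(y_1,M)$. Indeed, truncate $-\phi_1'$ from above and below, and multiply it by an affine function close to $1$ so as to restore $\phi_1(y_1)=1$ and the mass.

\emph{Step 1: The basic estimate.} The function $\xi$ from Lemma~\ref{L:conv} is now Lipschitz, and
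\[
\int\xi\dd\nu=0,\qquad\int|\xi|\dd\nu=\|\phi_1-\phi\|_1 .
\]
By \eqref{def},
\[
\delta_1\ge J(\phi_1)-J(\phi)=\FF(\xi)+\int N\,\RR\Big(\frac\xi y,\xi'\Big)\dd y+\Big(\lambda_1-\lambda+\int\xi\dd\mu\Big).
\]
Lemma~\ref{L:inner}(a) gives $\FF(\xi)\ge0$. With \eqref{R} and Lemma~\ref{L:conv}, we find
\[
\int\xi^2\dd\mu+\int N\Theta(\xi')\dd y\le C\delta_1+C\int N\xi^2\dd y .
\]
Put $\xi_*=\xi(y_-)$, $A=(\xi-\xi_*)^2$ and $\Xi=\delta_1+\xi_*^2+\int NA\dd y$. Then \eqref{R} implies
\[
\int A\dd\mu+\int N|A'|\dd y\le C\,\Xi .
\]
Since $N\ge c/\eps$ on $(y_-,y_+)$, we have $A\le a_0:=C\eps\,\Xi$ there. Lemma~\ref{L:inner}(c) for $-(A-a_0)_+\one_{[y_+,M]}$ now yields
\begin{equation}\label{low}
\int_{y_+}^M\phi^\sigma A\dd\nu\le C\eps\Big(\Xi+\int_{y_+}^MA\dd\nu\Big).
\end{equation}

\emph{Step 2: The case $\sigma=0$.} Let $X=\int A\dd\nu=\xi_*^2+\int\xi^2\dd\nu$. As $N\le C|\phi'|$, we have $\Xi\le\delta_1+CX$. Here $\delta(\phi)=0$, so $\phi=1$ on $(0,v-\rho/2)$ by Lemma~\ref{L:core}(a). Choose a cut-off $\chi$ that rises from $0$ to $1$ on $[y_1,v-\rho/2]$, where $N=0$. Lemma~\ref{L:inner}(c) for $\chi(A-a_0)_+\one_{[0,y_-]}$ gives $\int_0^{y_-}A\dd\nu\le C\eps(\Xi+X)$. Together with \eqref{low}, we obtain $X\le C\eps(\delta_1+X)$. Hence $X\le C\eps\delta_1$, which proves \eqref{goal}.

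\emph{Step 3: The case $\sigma=1$.} Let $\kappa(s)=\big||\{\phi>s\}|-y_-\big|$. By \eqref{thin}, Lemma~\ref{L:core}(a) and $\int\psi(\phi)\dd y\le C\eps$,
\[
\int_{s_0}^1\kappa\dd s+\int_0^{s_0}\psi'\kappa\dd s\le C\eps,\qquad\int_0^{s_0}\kappa\dd s\le C\sqrt\eps .
\]
The same bounds hold for the function $\kappa_1$ built from $\phi_1$, and $|\xi-\xi_*|\le(\kappa+\kappa_1)(\phi)$ holds $\nu$-almost everywhere. Moreover, $\xi_*^2\le C\eps$ by \eqref{thin}. Lemma~\ref{L:inner}(b) gives $N\le C(\sqrt{\psi(\phi)}+\sqrt\eps)|\phi'|$, and $\sqrt\psi\le C\psi'$ on $(0,s_0]$. Altogether,
\[
\Xi\le C\eps,\qquad\int_0^{y_+}|\xi-\xi_*|\dd\nu\le C\eps .
\]
The last term of \eqref{low} can be absorbed where $\phi\ge2C\eps$, and the remaining set has $\nu$-measure at most $2C\eps$. Hence $\int_{y_+}^M(\phi+\eps)A\dd\nu\le C\eps^2$. By the Cauchy--Schwarz inequality,
\[
\int_{y_+}^M|\xi-\xi_*|\dd\nu\le C\eps\Big(\int_0^1\frac{\mathrm ds}{s+\eps}\Big)^{1/2}\le C\eps|\log\eps|^{1/2}.
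\]
Since $|\xi_*|\le\int|\xi-\xi_*|\dd\nu$, this proves \eqref{goal}.

Finally, let $\sigma=0$. As minimizers are symmetric-decreasing, (b) shows that any two of them coincide. Adding (a) and (b) gives \eqref{ideal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P}]
Let $\phi$ be a minimizer, and let $\chi\in C_c^\infty(\Omega)$ equal $1$ near $\overline{B^v}$. For $\Psi=\chi z_1z_2$ or $\Psi=\chi z_2$, let $X_t$ be the flow of the divergence-free field $X=(\partial_2\Psi,-\partial_1\Psi,0,\dots,0)$. Put $\varphi=\phi\circ X_t$, so that $\varphi^*=\phi$. If we test the eigenvalue with $W\circ X_t$, only the two Dirichlet integrals in $J$ change.

(a) Take $\Psi=\chi z_1z_2$. The first variation of the Dirichlet integral of a radial function $f$ is $2\int\nabla f\cdot DX\,\nabla f$. It vanishes because the flux of $X$ through every centered sphere is zero. Thus $\delta(\varphi)\le Ct^2\int(N+G^2)\dd y\le Ct^2$. For $s\in(s_0,1-s_0)$, the set $\{\varphi>s\}$ is an ellipsoid whose $L^1$-distance from every ball of equal volume is at least $ct$. Integration in $s$ gives the claim.

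(b) Here $b\in C^1$. Hence $\phi\in C^1(\overline\Omega)$ solves an obstacle problem with a Lagrange multiplier $\Lambda$ for the mass: in $\{\phi<1\}$,
\begin{equation}\label{EL}
-\gamma\eps\Delta\phi+\frac\gamma\eps\psi'(\phi)+b'(\phi)W^2\ge\Lambda,\qquad\text{with equality where }\phi>0 .
\end{equation}
The functional $J$ is the sum of a convex term and a term that is $C^1$ on $L^\infty$. So the variational inequality and \eqref{var} give $\FF(\xi)\ge\Lambda\int\xi\dd\nu$ for Lipschitz $\xi$ with $\xi(0)=0$ and $\xi(M)\le0$. The choice $\xi=\min\{y,M-y\}$ shows that $\Lambda\le C$. By \eqref{mass}, the choice $\xi=-y$ shows that
\[
\Lambda v\ge\frac\gamma\eps\int_\Omega\psi(\phi)-\frac2n\lambda .
\]
For $\gamma\ge1$ and small $\eps$, we have $\lambda\le\lambda_D(v/2)+b(\frac12)$, and $E^\eps(\phi)$ is bounded independently of $\gamma$. Also, by the coarea formula and the isoperimetric inequality,
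\[
\frac1\eps\int_\Omega\psi(\phi)\cdot\eps\|\nabla\phi\|_2^2\ge\Big(\int_\Omega\sqrt{\psi(\phi)}\,|\nabla\phi|\Big)^2\ge c
\]
with $c$ independent of $\gamma$. Hence $\Lambda\ge1$ if $\gamma$ is large. As $b'\le0$, the strong maximum principle then gives $\phi>0$ in $\Omega$.

All statements in this paragraph are locally uniform in $\Omega\setminus\overline{B^v}$. By \eqref{thin}, $\phi\to0$, so $V\ge c\eps^{-1/n}$. By Lemma~\ref{L:rad}(a), $W$ and $G$ are smaller than any power of $\eps$. Thus \eqref{EL} reads
\[
-\eps^2\Delta\phi+\big(\tfrac12+o(1)\big)\phi=\eps\big(\Lambda/\gamma+o(1)\big).
\]
Comparison with exponential barriers gives $\phi=\eps(2\Lambda/\gamma+o(1))$. Consequently $\eps\Delta\phi=o(1)$, and the interior gradient estimate on balls of radius $\eps$ gives $\nabla\phi=o(1)$. Since $\phi$ is monotone with oscillation $o(\eps)$, we get $\int_{\mathcal A}(N+G^2)=o(\eps^2)$ for every compact annulus $\mathcal A\subset\Omega\setminus\overline{B^v}$.

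Now take $\Psi=\chi z_2$ and fix a small $t>0$. Outside such an annulus, $DX_t$ is the identity matrix, so $\delta(\varphi)=o(\eps^2)$. The function $\varphi$ is close in $L^1$ to the characteristic function of $B^v(-t,0,\dots,0)$. Let $\varphi_\eps$ be any minimizer. If $|x|\le t/2$, then $\|\varphi-\varphi_\eps(\cdot-x)\|_1\ge c$. If $|x|\ge t/2$, then $\varphi_\eps(\cdot-x)$ has mass at least $c\eps$ outside $\Omega$, because $\varphi_\eps\ge c\eps$ in $B_{R-t/4}(0)$. This completes the proof.
\end{proof}

\end{document}
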